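\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Opt}{\ensuremath{\mathtt{OPT}}}
\newcommand{\Alg}{\ensuremath{\mathtt{ALG}}}
\newcommand{\FILTER}{\ensuremath{\mathtt{FILTER}}}
\newcommand{\SIFT}{\ensuremath{\mathtt{SIFT}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\emin}{\mathrm{emin}}

\begin{document}

\title{Sharp Constants for Semi-Streaming Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Emek and Ros\'en proved that the best approximation ratio of a one-pass
semi-streaming algorithm that covers all but an $\epsilon$-fraction of $n$
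vertices is $\Theta(\min\{1/\epsilon,\sqrt n\})$. We determine the leading
constant on both branches of this trade-off. Up to a factor of $1+o(1)$, the
best ratio is
\[
f(\epsilon,n)=\left\{\begin{array}{ll}
\sqrt n, & \text{if $\epsilon=o(1/\sqrt n)$, with weights,}\\[2pt]
\frac{1+\sqrt5}{6}\sqrt n, & \text{if $\epsilon=o(1/\sqrt n)$, without weights,}\\[2pt]
1/\epsilon, & \text{if $\epsilon=\omega(1/\sqrt n)$ and $\epsilon=o(1)$, with or without weights.}
\end{array}\right.
\]
The first two cases include the ordinary set cover problem. More precisely, if
an unweighted instance has a cover of size $k$, where
$2\le k\le n^{1-\Omega(1)}$, then the smallest cover that can be guaranteed has
size $(1+o(1))\varphi_{k-1}\sqrt n$. Here $\varphi_0=0$ and $\varphi_j$ is the
positive solution of $\varphi_j=\varphi_{j-1}+1/\varphi_j$. The algorithms are
deterministic and output cover certificates. The lower bounds hold for
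randomized algorithms that output such certificates.
\end{abstract}

\section{Introduction}

In the \emph{set cover} problem one is given a family of sets and looks for a
cheapest subfamily with the same union. In the \emph{semi-streaming} model
\cite{FKMSZ,SG} the sets are read once, in an adversarial order, and the memory
is nearly linear in the number $n$ of elements. Emek and Ros\'en \cite{ER}
found the order of magnitude of the best approximation ratio in this model,
both for full and for partial covers. This paper addresses two questions that
their theorem leaves open.
(1)~What is the best ratio up to a factor of $1+o(1)$, and do weights change it?
(2)~How does the size of the best attainable cover depend on the size of the
optimal one?

\paragraph{The model.}
We use the hypergraph formulation of \cite{ER}. The input is
$G=(V,E,b,c)$, where $V$ is a known set of $n$ vertices, none of them isolated,
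$E$ consists of $m$ edges, and $b$ and $c$ assign positive rational
\emph{benefits} to the vertices and \emph{costs} to the edges. The input is
\emph{unweighted} if $b\equiv1$ and $c\equiv1$. An edge arrives together with
its cost and the benefits of its vertices, and it is identified by its position
in the stream. A cheapest cover of $V$ is denoted by \Opt.

A \emph{$(1-\epsilon)$-cover certificate} is a partial function that maps
vertices of total benefit at least $(1-\epsilon)b(V)$ to identifiers of edges
containing them. Its \emph{cost} is the cost of its image, and its \emph{size}
is the cardinality of its image. The approximation ratio compares this cost
with $c(\Opt)$. A semi-streaming algorithm makes one pass and uses
$n\log^{O(1)}|G|$ bits, where $|G|$ is the length of the input. A \emph{word}
has $O(\log(n+m+\Lambda))$ bits, where $\Lambda$ is the largest bit length of a
cost or a benefit. A randomized algorithm must \emph{succeed} on every input
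with probability at least $2/3$, meaning that it outputs a valid certificate
and meets whatever cost guarantee it gives for that input.

\paragraph{Our contribution.}
Define $\varphi_0=0$ and
\begin{equation}\label{eq:phi}
\varphi_j=\frac{\varphi_{j-1}+\sqrt{\varphi_{j-1}^2+4}}{2},
\qquad\text{so that}\qquad \varphi_j=\varphi_{j-1}+\frac1{\varphi_j}.
\end{equation}
Thus $\varphi_1=1$, $\varphi_2$ is the golden ratio, and
$\varphi_3\approx2.095$. Since
$\varphi_j^2=\varphi_{j-1}^2+2-\varphi_j^{-2}$, we have
$\varphi_j\le\sqrt{2j}$ and $\varphi_j/\sqrt{2j}\to1$.

We show that for $2\le k\le n^{1-\Omega(1)}$, the smallest cover that a
semi-streaming algorithm can guarantee on unweighted inputs with $|\Opt|\le k$
has size
\[
(1+o(1))\,\varphi_{k-1}\sqrt n
\]
(Thm.~\ref{thm:unweighted} and~\ref{thm:lower-full}). One algorithm attains
this bound for all $k$ without knowing $k$. The increments
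$\varphi_j-\varphi_{j-1}$ are less than $1/2$ for $j\ge3$, whereas
$\varphi_2/3>1/2=\varphi_1/2$. Hence $\varphi_{k-1}/k$ is largest at $k=3$, and
the best ratio for unweighted set cover is
\[
\Big(\frac{1+\sqrt5}{6}+o(1)\Big)\sqrt n\approx0.539\sqrt n .
\]

For weighted inputs we build, in $O(n)$ words and without knowing $\epsilon$, a
data structure that yields a $(1-\epsilon)$-cover certificate of cost at most
$(1+\delta)\min\{1/\epsilon,\sqrt n\}\,c(\Opt)$ for every $\epsilon$, where
$\delta>0$ is any fixed constant (Thm.~\ref{thm:weighted}). The constant $1$ is
optimal on both branches (Thm.~\ref{thm:lower-full}
and~\ref{thm:lower-partial}). Together these results give the function
$f(\epsilon,n)$ of the abstract.

The results have three limitations. We do not determine the constant in the
window $\epsilon=\Theta(1/\sqrt n)$, or when $\epsilon$ is a constant. Our
algorithms choose their output by exhaustive search, within the space bound but
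in exponential time, whereas the algorithm of \cite{ER} is fast. Finally, our
lower bounds use the certificate, and the constants for merely estimating
$|\Opt|$ may be different.

\paragraph{Related work.}
Saha and Getoor \cite{SG} introduced set cover to the streaming literature. The
analysis of \cite{ER} gives the ratios $8/\epsilon$ and $9\sqrt n$, with lower
bounds of the same order. The closest later work is by Chakrabarti and Wirth
\cite{CW}, who show that for constant $p$, the best ratio in $p$ passes is
$\Theta(\min\{\epsilon^{-1/p},n^{1/(p+1)}\})$. In one pass their unweighted
algorithm uses at most $(|\Opt|+1)\sqrt n$ edges, and their lower bound on the
ratio is $(1/4-o(1))\sqrt n$, even for estimation. To our knowledge these were
the best published constants. Tuning the threshold in their algorithm to
$k=|\Opt|$ gives about $2\sqrt{kn}$ edges, which is not optimal for any $k$ in
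our range. Trade-offs for larger memory, which are tight up to constant or
logarithmic factors, were obtained by Assadi, Khanna and Li \cite{AKL} for one
pass and by Assadi and Sundaresan \cite{AS} for many passes.

Several of our tools come from earlier work. Procedure \FILTER{} is the main
procedure of \cite{ER}, run on shifted scales. The upper bound of about
$1/\epsilon$ that it gives is the familiar guarantee of threshold greedy
algorithms (cf.~\cite{BMKK,NBEBHC}). Our rounding lemma rests on the theorem of
Pippenger and Spencer \cite{PS} and is in the spirit of
\cite{KahnLP,KK}. The base of our recursive construction is the affine plane
used in \cite{ER,CW}. Testing a certificate on a slightly altered input follows
\cite{AKL}, and the accompanying information bound is of the type introduced in
\cite{BJKS}. The harmonic weights in Sec.~\ref{sec:partial} are adapted from
the hard coverage functions of Feldman, Norouzi-Fard, Svensson and Zenklusen
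\cite{FNSZ}.

\paragraph{Techniques' overview.}
The last edge of \Opt{} can be used when it arrives, so the difficulty is to
replace the $k-1$ earlier edges by stored ones. For one edge we maintain a
fractional partial cover that leaves little uncovered demand in any edge seen so
far. For several edges we hand the residual demand to a second copy of the
procedure, and so on. The recurrence \eqref{eq:phi} describes how the Euclidean
norm of the demand is traded for cost along this chain. Ordinary rounding would
lose a constant factor. We avoid this loss by storing the fractional cover on
sets with codegrees at most $2$, and by keeping a separate table of the small
clusters that would violate this condition.

The lower bound for full covers hides $k-1$ edges among many others, each of
which meets the union of the hidden edges at most once. Affine planes do this
for one hidden edge. We add hidden edges one at a time, using the lines of
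$\F_q^3$ and a skew-symmetric form on that space. A partition of $\F_q$ makes
the construction work, and the sizes of its parts give \eqref{eq:phi} again.

\section{A semi-streaming algorithm}

We prove the following two theorems. In both, $\delta>0$ is an arbitrary fixed
constant, $n$ is sufficiently large, and the constant in the space bound depends
on $\delta$.

\begin{theorem}\label{thm:unweighted}
There is a deterministic one-pass algorithm that uses $O(n\log n)$ words and, on
an unweighted input with $|\Opt|=k$, outputs a $1$-cover certificate of size at
most $1+(1+\delta)\varphi_{k-1}\sqrt n$.
\end{theorem}

\begin{theorem}\label{thm:weighted}
There is a deterministic one-pass algorithm that uses $O(n)$ words on a weighted
input and builds a data structure from which, for every $0\le\epsilon<1$, one can
extract a $(1-\epsilon)$-cover certificate of cost at most
$(1+\delta)\min\{1/\epsilon,\sqrt n\}\cdot c(\Opt)$.
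\end{theorem}

\subsection{The algorithm}

We shall obtain errors $O(\delta)$ and rescale $\delta$ at the end. Assume that
$1/\delta$ is a large power of $2$. The \emph{grid} consists of the numbers
$a2^i$, where $a$ and $i$ are integers and $1/\delta\le a<2/\delta$. Consecutive
grid values differ by a factor of at most $1+\delta$. We round costs and benefits
up to the grid, after which each fits in a word. This changes the cost and the
parameter $\epsilon$ by factors of at most $1+\delta$.

\subsubsection{Procedure \FILTER}

Split the grid into $O(1)$ \emph{chains}, the orbits of multiplication by
$2/\delta$. For each chain and each vertex $v$, keep a level $\lev(v)$, initially
$0$, and an edge identifier. When edge $e$ arrives, find the largest $\tau$ in
the chain such that
\[
b(\{v\in e\mid\lev(v)<\tau\})\ge\tau\,c(e).
\]
If there is one, give these vertices the level $\tau$ and the identifier of $e$.
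For a grid value $\tau$, let $C_\tau$ be the set of vertices whose level in the
chain of $\tau$ is at least $\tau$. This set only grows.

\begin{lemma}\label{lem:filter}
For every grid value $\tau$:
(a)~$b(e\setminus C_\tau)<\tau c(e)$ once $e$ has been processed;
(b)~at all times, $C_\tau$ is covered by stored edges of total cost at most
$(1+\delta)b(V)/\tau$.
\end{lemma}
\begin{proof}
If $e$ raises vertices to a level at least $\tau$, then afterwards
$e\subseteq C_\tau$. Otherwise (a) already held when $e$ arrived. The edges that
raise vertices to one level $\tau'$ raise disjoint sets, so they cost at most
$b(V)/\tau'$ in total. Summing over the values $\tau'\ge\tau$ in the chain gives
(b).
\end{proof}

We run \FILTER{} with unit benefits in order to shrink the edges. Given a
\emph{scale} $N>0$, let $\tau$ be the largest grid value not exceeding
$N/(\delta c(e))$. To \emph{trim} $e$ at scale $N$ is to replace it by
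$e\setminus C_\tau$ just after \FILTER{} has processed it. By
Lem.~\ref{lem:filter},
\begin{equation}\label{eq:trim}
|e\setminus C_\tau|\le N/\delta,
\qquad\text{and $C_\tau$ can always be covered at cost }2\delta n\,c(e)/N .
\end{equation}

\subsubsection{Procedure \SIFT}

Fix a constant $\eta\le\delta^2$, specified later, such that $1/\eta$ is an
integer. A run of \SIFT{} has a scale $N$, a threshold $t>0$, and a
\emph{demand} $d:V\to\{0,\eta,2\eta,\dots,1\}$. It receives subsets of input
edges, each of size at most $N/\delta$. To \emph{record} a set is to store it
with the identifier of the edge it came from. Recorded sets are called
\emph{pieces}.

The run maintains a multiset of pieces called \emph{cores} and a submultiset
$\mathcal A$ of \emph{active} cores, both initially empty. The \emph{residual
demand} is
\[
r(v)=\big(d(v)-\eta\,|\{T\in\mathcal A\mid v\in T\}|\big)^+ ,
\]
where $x^+=\max\{x,0\}$, and $r(T)=\sum_{v\in T}r(v)$. Two distinct vertices are
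\emph{twins} if at least two cores contain both. A set $S$ is processed as
follows.
\begin{enumerate}
\item Put $S'=S$. While some core $T$ has $|T\cap S'|\ge\delta^{-2}$, declare
$T\cap S'$ a \emph{block} and remove it from $S'$.
\item While $S'\ne\emptyset$, choose a \emph{center} $u\in S'$ with largest
$r(u)$. Declare the set consisting of $u$ and its twins in $S'$ a block, and
remove it from $S'$. Record this block unless the run has already recorded the
same set.
\item Let $I$ be the set of centers $u$ with $r(u)>0$. If
$r(I)\le t+2\delta N$, the run is done with $S$. Otherwise, record $I$,
\emph{insert} it as a new active core, and return to step~1 to partition $S$
afresh.
\end{enumerate}
A \emph{plain} run does nothing else, and is regarded as having a single epoch.
A run \emph{with epochs} has $N=\sqrt n$ and starts a new epoch after every
$\lceil N\rceil$ insertions. At the start of each epoch it deactivates cores $T$
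with $r(T)<t$, one at a time and updating $r$, until no such active core remains.

\subsubsection{The unweighted algorithm}

Write $\|\cdot\|$ for the Euclidean norm. A \emph{node} of height $i\ge1$ with
demand $d$ is a run of \SIFT{} with epochs and with threshold
\begin{equation}\label{eq:threshold}
t=\delta N+\frac{\|d\|}{\sqrt{\varphi_{i-1}^2+4}} .
\end{equation}
If $i\ge2$, then at the start of every epoch, including the first and after the
deactivations, the node creates a \emph{child} of height $i-1$. The demand of the
child is the current value of $r$, and stays fixed. A child is never destroyed,
and it receives every set that arrives after its creation.

Let $J$ be a constant, specified later. The algorithm runs \FILTER{} and the
following procedures, all with $d\equiv1$ at the top level.
\begin{itemize}
\item[\textbf{P1:}] For each $1\le j<J$, a node of height $j$, fed with the edges
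trimmed at scale $\sqrt n$.
\item[\textbf{P2:}] For each grid value $k'\in[1,2n]$, a plain run with
$N=\sqrt{n/k'}$ and $t=N/\sqrt2$, fed with the edges trimmed at scale $N$.
\end{itemize}
After processing each edge $e$, the algorithm tries all $1$-cover certificates
that can be formed from $e$, the pieces, and the identifiers held by \FILTER. It
keeps the smallest certificate found so far, and outputs it at the end.

\subsection{Analysis}

We first bound the memory of one run. Its \emph{potential} is
\[
\Phi=\|r\|^2+2\eta(t+\delta N)|\mathcal A| .
\]

\begin{lemma}\label{lem:space}
In a run of \SIFT, the potential never increases, there are at most
$n/(\eta\delta N)$ insertions, and any two vertices lie together in at most two
cores. The run has $O(1)$ epochs, and every vertex lies in $O(1)$ of its pieces.
\end{lemma}
\begin{proof}
Every core has size at most $N/\delta\le\delta N/\eta$. Inserting $I$ lowers $r$
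by exactly $\eta$ on $I$, so it changes $\Phi$ by
\[
-2\eta r(I)+\eta^2|I|+2\eta(t+\delta N)<-\eta\delta N .
\]
Deactivating $T$ changes $\Phi$ by at most
$2\eta r(T)+\eta^2|T|-2\eta(t+\delta N)<0$. Initially $\Phi\le n$, which bounds
the number of insertions. There are therefore at most $1+1/(\eta\delta)$ epochs.

A new core contains no pair of twins, so no pair of vertices enters a third core.
Within an epoch $r$ does not increase, and a vertex $v$ joins a new core only if
$r(v)>0$. Hence $v$ joins at most $1/\eta$ cores per epoch, and $O(1)$ cores in
total. By step~1, two cores share fewer than $\delta^{-2}$ vertices. Every twin
of $v$ lies in the intersection of two cores through $v$, so $v$ has $O(1)$ twins.
Each block recorded in step~2 consists of a vertex and some of its twins, and is
recorded once. Thus $v$ lies in $O(1)$ such blocks.
\end{proof}

It follows that P1 has $O(1)$ nodes, each using $O(n)$ words, and that P2 uses
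$O(n\log n)$ words. We now describe what the stored information can do.

\begin{definition*}[\textbf{mixed cover}]
A \emph{mixed cover} of $R\subseteq V$ is a pair $(y,\mathcal B)$. Here $y$ gives
each piece $T$ a rational weight $y_T\ge0$, and $\mathcal B$ is a family of
nonempty sets, each contained in a piece, whose union contains $R$. Write $|y|$
for the total weight, and $y(v)$ and $y(u,v)$ for the weight of the pieces
containing $v$ and containing both $u$ and $v$. The \emph{value} of the mixed
cover for demand $d$ is
\[
\val_d(y,\mathcal B)=|y|+\sum_{B\in\mathcal B}\max_{v\in B}\big(d(v)-y(v)\big)^+ .
\]
\end{definition*}

The next lemma is proved in Appendix~\ref{app:rounding}.

\begin{lemma}\label{lem:rounding}
For every $\xi\in(0,1)$ there is $\eta_0(\xi)>0$ with the following property. If
$(y,\mathcal B)$ is a mixed cover of $R$ with $y(u,v)\le\eta_0(\xi)$ for all
$u\ne v$, then $R$ is covered by at most
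$(1+\xi)\val_1(y,\mathcal B)+\xi|R|$ pieces.
\end{lemma}

We choose $\eta$ so that $2J\eta\le\eta_0(\delta^2)$. The \emph{weighting} of a
run at a given moment puts weight $\eta$ on each active core. By
Lem.~\ref{lem:space}, any sum of at most $J$ weightings meets the hypothesis of
Lem.~\ref{lem:rounding} with $\xi=\delta^2$.

When a run is done with $S$, the blocks of its last partition of $S$ satisfy
\begin{equation}\label{eq:blocks}
\sum_B\max_{v\in B}r(v)\le t+3\delta N .
\end{equation}
Indeed, step~1 produces at most $\delta^2|S|\le\delta N$ blocks, and the blocks of
step~2 contribute exactly $r(I)$. Every block is contained in a piece.

If a run has epochs, let $y_0$ and $r_0$ be its weighting and residual demand at
the start of an epoch, after the deactivations. Every active core has
$r_0(T)\ge t$, and $y_0(v)=d(v)-r_0(v)$ whenever $r_0(v)>0$. Hence
\begin{equation}\label{eq:slack}
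t\,|y_0|\le\sum_v r_0(v)y_0(v)=\sum_v r_0(v)\big(d(v)-r_0(v)\big)
\le\|r_0\|\,\|d\|-\|r_0\|^2 .
\end{equation}
During the epoch, the weighting $y$ satisfies $y\ge y_0$ and
$|y|\le|y_0|+\eta\lceil N\rceil\le|y_0|+\delta N$.

\begin{lemma}\label{lem:tree}
Let $S_1,\dots,S_i$ be sets received, in this order, by a node of height $i$ with
demand $d$. Their union has a mixed cover $(y,\mathcal B)$, where $y$ is a sum of
$i$ weightings, such that
\[
\val_d(y,\mathcal B)\le\varphi_i\|d\|+O(\delta N).
\]
The implied constant depends only on $i$.
\end{lemma}
\begin{proof}
We use induction on $i$, where the case $i=0$ is the empty cover. Consider the
moment when the node is done with $S_1$. Let $y_1$ be its weighting at that
moment, let $\mathcal B_1$ be the blocks of $S_1$, and let $y_0,r_0$ belong to the
current epoch. The child created for this epoch has demand $r_0$ and receives
$S_2,\dots,S_i$. By induction, their union has a mixed cover $(y',\mathcal B')$
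with $\val_{r_0}(y',\mathcal B')\le\varphi\|r_0\|+O(\delta N)$, where
$\varphi=\varphi_{i-1}$.

Take $y=y_1+y'$ and $\mathcal B=\mathcal B_1\cup\mathcal B'$. On the blocks of
$\mathcal B_1$ we use \eqref{eq:blocks}. On those of $\mathcal B'$ we use
$(d(v)-y(v))^+\le(r_0(v)-y'(v))^+$. With \eqref{eq:slack}, this gives
\begin{align*}
\val_d(y,\mathcal B)
&\le\frac{\|r_0\|(\|d\|-\|r_0\|)}{t}+t+\varphi\|r_0\|+O(\delta N)\\
&\le\frac{(\|d\|+\varphi t)^2}{4t}+t+O(\delta N)
=\frac{\|d\|^2}{4t}+\frac{\varphi\|d\|}{2}+\frac{(\varphi^2+4)t}{4}+O(\delta N).
\end{align*}
By \eqref{eq:threshold}, the last expression is at most
$\frac12(\varphi+\sqrt{\varphi^2+4})\|d\|+O(\delta N)$, as required.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:unweighted}]
Let $\delta_0$ be the desired accuracy. Choose $J$ so that
$\sqrt{2k}\le(1+\delta_0/2)\varphi_{k-1}$ for all $k>J$, and then choose $\delta$
small in terms of $\delta_0$ and $J$. If $k=1$, an optimal certificate is found
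when the edge of \Opt{} arrives.

Suppose that $2\le k\le J$, and consider the arrival of the last edge of \Opt.
Let $R$ be the union of the other $k-1$ edges, trimmed at scale $\sqrt n$. Then
$|R|\le J\sqrt n/\delta$. Apply Lem.~\ref{lem:tree} to the top-level node of
height $k-1$, and then Lem.~\ref{lem:rounding} with $\xi=\delta^2$. This covers $R$
with $(\varphi_{k-1}+O(\delta))\sqrt n$ pieces. All the vertices lost in trimming
lie in a single set $C_\tau$, which by \eqref{eq:trim} needs at most
$2\delta\sqrt n$ more edges.

Suppose that $k>J$, and take the run of P2 with $k\le k'\le(1+\delta)k$. Since
$\Phi\le n$, its final weighting has $|y|\le n/(2t)=\sqrt{k'n/2}$. In a plain run
$r$ never increases, so \eqref{eq:blocks} remains true at the end. Hence $y$ and
the blocks of the $k$ trimmed edges of \Opt{} form a mixed cover of value at most
\[
\sqrt{k'n/2}+k(t+3\delta N)\le(\sqrt2+3\delta)\sqrt{k'n}.
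\]
The union of these trimmed edges has at most $kN/\delta\le\sqrt{k'n}/\delta$
vertices. By Lem.~\ref{lem:rounding} and \eqref{eq:trim}, the algorithm finds a
certificate of size $(1+O(\delta))\sqrt{2kn}$.
\end{proof}

\subsection{Costs and benefits}

\begin{proof}[Proof of Thm.~\ref{thm:weighted}]
For the bound $1/\epsilon$, store the benefits and run \FILTER{} with them. Given
$\epsilon>0$, take the largest grid value $\tau$ with
$b(V\setminus C_\tau)\le\epsilon b(V)$. Summing Lem.~\ref{lem:filter}(a) over
\Opt{} shows that every $\tau\le\epsilon b(V)/c(\Opt)$ has this property. By
Lem.~\ref{lem:filter}(b), the certificate for $C_\tau$ costs at most
$(1+\delta)^2c(\Opt)/\epsilon$.

For the bound $\sqrt n$ we construct a $1$-cover. Run \FILTER{} with unit
benefits, and store for each vertex $v$ a cheapest edge seen so far that contains
it. Let $\emin(v)$ be the cost of that edge. For each grid value $c$, keep a run of
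\SIFT{} with epochs, with $N=\sqrt n$, $t=N/2$ and $d\equiv1$. A vertex $v$ is
\emph{obsolete} for this run once $\emin(v)\le\delta^2c$. The run receives the
edges of cost $c$, trimmed at scale $N$ and with their obsolete vertices removed.

When $v$ becomes obsolete we set $d(v)=0$ in that run. This does not increase
$\Phi$, so Lem.~\ref{lem:space} still holds, as do \eqref{eq:blocks} and
\eqref{eq:slack}. The vertex has no further influence on the run, so we erase it
from all pieces and drop the pieces that become empty. A run that holds no vertex
is discarded, and a new one is started when needed. A run needs $O(1)$ words for
each vertex that it has received and not erased. Such a vertex satisfies
$\delta^2c<\emin(v)\le c$, so it is held by $O(1)$ runs. The total space is $O(n)$
words.

We claim that every edge $e$ is covered by stored edges of total cost
$(1+O(\delta))\sqrt n\,c(e)$. By \eqref{eq:trim}, the vertices lost in trimming
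cost $2\delta\sqrt n\,c(e)$. At most $\sqrt n/\delta$ vertices remain. Those among
them that are obsolete at the end of the stream cost at most
$\delta\sqrt n\,c(e)$. Let $R$ be the rest. If $R\ne\emptyset$, the run that
received $e$ still exists. Since $r_0(v)(d(v)-r_0(v))\le1/4$, \eqref{eq:slack}
gives $|y_0|\le n/(4t)=N/2$ in every epoch. The weighting and the blocks at the
moment when the run was done with $e$ therefore form a mixed cover of $R$ of value
at most $N+4\delta N$. Lem.~\ref{lem:rounding} turns it into $(1+O(\delta))N$
pieces, each of cost $c(e)$.

Summing the claim over \Opt{} shows that the cheapest $1$-cover certificate formed
from the stored data costs at most $(1+O(\delta))\sqrt n\,c(\Opt)$.
\end{proof}

\section{Lower bounds}

The following theorems apply to randomized one-pass algorithms that output
$(1-\epsilon)$-cover certificates. All the hard inputs have unit benefits and
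$n^{O(1)}$ edges, and $n$ is sufficiently large.

\begin{theorem}\label{thm:lower-full}
For every $\delta>0$ there are $\lambda,\beta>0$ such that the following hold.
\begin{itemize}
\item[(a)] Let $2\le k\le\lambda n$. If an algorithm uses at most
$\lambda n(n/k)^\beta$ bits and guarantees size at most $K$ on unweighted inputs
with $|\Opt|\le k$, then $K\ge(1-\delta)\varphi_{k-1}\sqrt n-\epsilon n$. For
$k=3$ one may take $\beta=1/6$.
\item[(b)] An algorithm for weighted inputs that uses at most $\lambda n^{3/2}$
bits has ratio at least $(1-\delta)\sqrt n-\epsilon n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower-partial}
For every $\delta>0$ there is $\lambda>0$ such that for
$1/(\lambda\sqrt n)\le\epsilon\le\lambda$, an algorithm for unweighted inputs that
uses at most $\lambda n^{4/3}$ bits has ratio at least $(1-\delta)/\epsilon$.
\end{theorem}

\subsection{Hiding edges in a stream}

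\begin{definition*}[\textbf{scheme}]
A \emph{$j$-stage scheme} on a set $U$ is a random sequence of lists
$F_1,\dots,F_j$ of subsets of $U$, of fixed lengths, together with a random
\emph{hidden} entry $S_i$ in each $F_i$. The hidden entries are pairwise disjoint,
and their union is denoted by $H$. All other entries are \emph{decoys}. The scheme
has \emph{spread} $\kappa$ if, given $F_1,\dots,F_i$, each position of $F_i$ is the
hidden one with probability at most $\kappa$. Entries may carry colors, which count
as part of the lists.
\end{definition*}

\begin{lemma}\label{lem:hide}
For every $j\ge1$ and $\gamma\in(0,1)$ there is $\lambda>0$ with the following
property. Take a $j$-stage scheme on $U$ with spread $\kappa$ whose entries have
size at least $\ell$, and an integer $g$ with $g|U|<n$ and $g\ell\ge1/\lambda$.
Identify $U\times[g]$ with a subset of $V$, and fix a vertex $v_0$ outside it. Let
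\Alg{} use $s\le\lambda g\ell/\kappa$ bits. Then there are an outcome of the
scheme, an input $G$, and a successful output of \Alg{} on $G$ such that:
\begin{itemize}
\item[(a)] $G$ is covered by one edge $e^*$, whose cost may be prescribed, and $jg$
further edges. All edges other than $e^*$ have unit cost.
\item[(b)] All but at most $\epsilon n+\gamma g|H|$ vertices of $H\times[g]$ are
mapped to singleton edges or to edges contained in a set
$(T\times\{l\})\cup\{v_0\}$, where $T$ is a decoy and $l\in[g]$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $w$ with $(1-\gamma/2)^w\le1/24$. For each entry $T$, write
$\hat T=T\times[g]$. Choose a uniformly random subset $Y_T\subseteq\hat T$ of size
$\lfloor\gamma|\hat T|/2\rfloor$, and a fair bit for each vertex of $Y_T$, all
independently. For small $\lambda$ we have $|Y_T|\ge\gamma g\ell/4\ge w$.

The stream begins with all singletons. Stage $i$ presents, for each $T\in F_i$ and
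$l\in[g]$, the edge $(T\times\{l\})\cup\{v_0\}$ without the vertices of $Y_T$ whose
bit is $0$. Finally, choose a uniformly random $w$-subset $W_i\subseteq Y_{S_i}$
for each $i$, and present
\[
e^*=V\setminus\bigcup_iR_i,\qquad\text{where}\quad
R_i=(\hat S_i\setminus Y_{S_i})\cup W_i .
\]
Let $X_W$ denote the $jw$ bits that the hidden entries have on the sets $W_i$. Let
$\mathcal D_1$ and $\mathcal D_0$ be the distributions obtained by conditioning on
these bits being all $1$ and all $0$. Under $\mathcal D_1$, property (a) holds.

\emph{The two distributions look alike.}
Let $M_i$ be the memory after stage $i$. Let $Z$ consist of the coins of \Alg, the
outcome of the scheme, and all the sets $Y_T$ and $W_i$. The output is a function
of $(Z,M_j)$. Let $Z_i$ consist of the coins, $F_1,\dots,F_i$, and the sets $Y_T$ of
these stages.

Given $Z$ and $M_{<i}$, the bits of stage $i$ are uniform and independent of the
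other bits, and they determine $M_i$. Given $Z_i$, the bits and memory states of the
first $i$ stages are independent of the rest of $Z$. Moreover, given $Z_i$, a
particular bit of stage $i$ belongs to $X_W$ with probability at most
$p=4\kappa w/(\gamma g\ell)$. For independent bits $X_1,X_2,\dots$, any variable $M$
and any fixed index set $A$, the chain rule gives
\[
I(X_A;M)\le\sum_{a\in A}I(X_a;M\mid X_{<a}).
\]
Apply this to the bits of stage $i$, conditioned on $(Z_i,M_{<i})$, and average over
the set $A$ of those that belong to $X_W$. The full sum over all $a$ is at most $s$,
so $I(X_W;M_i\mid M_{<i},Z)\le ps$. Therefore
\[
I(X_W;M_j\mid Z)\le jps\le4jw\lambda/\gamma .
\]
The string $X_W$ is uniform and independent of $Z$. By Pinsker's inequality, the laws
of $(Z,M_j)$ under $\mathcal D_0$ and $\mathcal D_1$ are at total variation distance
at most $2^{jw+1}\sqrt{4jw\lambda/\gamma}$. This is at most $1/24$ for small
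$\lambda$.

\emph{Hidden edges are rarely used.}
Let $\mathcal E$ be the event that, for some $i$, the output maps a vertex of $W_i$
to an edge made from $S_i$. Under $\mathcal D_0$ this makes the certificate invalid.
So $\mathcal E$ has probability at most $1/3$ under $\mathcal D_0$, and at most
$1/3+1/24$ under $\mathcal D_1$.

Under $\mathcal D_1$, condition on the coins, the outcome of the scheme, and the
stream. This fixes the output and the sets $R_i$. Each $W_i$ is then a uniformly
random $w$-subset of $R_i$, because every choice of $W_i$ corresponds to
$Y_{S_i}=(\hat S_i\setminus R_i)\cup W_i$ and has the same likelihood. Let
$\mathcal E'$ be the event that, for some $i$, more than $\gamma|R_i|/2$ vertices of
$R_i$ are mapped to edges made from $S_i$. The choice of $w$ gives
$\Prob(\mathcal E')\le\Prob(\mathcal E)+1/24\le5/12<2/3$.

Hence some successful output avoids $\mathcal E'$. Of the vertices in $H\times[g]$,
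at most $\gamma g|H|/2$ lie outside $\bigcup_iR_i$, and at most $\epsilon n$ are not
mapped. At most $\gamma g|H|/2$ vertices of $\bigcup_iR_i$ are mapped to edges made
from hidden entries, and none is mapped to $e^*$. This proves (b).
\end{proof}

In \cite{ER} the certificate is always valid and the ratio is measured in
expectation. In that case $\mathcal E$ is impossible under $\mathcal D_0$, and the
constant $1/24$ can be made arbitrarily small. Thus (b) holds with probability
arbitrarily close to $1$, and both theorems also hold under that convention.

\subsection{Full covers}

\begin{lemma}\label{lem:design}
Fix $j\ge1$ and $\gamma>0$, and let $\beta_j=1/(2\cdot3^{j-1})$. For all large $n$
there is a $j$-stage scheme on $n$ vertices, with lists of polynomial length and
spread $O(n^{-1/2-\beta_j})$, such that:
\begin{itemize}
\item[(1)] All entries of $F_i$ have one fixed size $\ell_i=\Omega(\sqrt n)$, and
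$(\varphi_j-\gamma)\sqrt n\le\sum_i\ell_i\le\varphi_j\sqrt n$.
\item[(2)] The entries are colored from a fixed set of at most $\sqrt n$ colors.
Entries of the same color are disjoint, and all hidden entries have the same color.
\item[(3)] Every decoy contains at most one vertex of $H$.
\end{itemize}
\end{lemma}

We prove the lemma by induction on $j$. For $j=1$, let $q$ be the largest prime not
exceeding $\sqrt n$. List the $q^2$ non-vertical lines of $\F_q^2$, color them by
slope, and hide a uniformly random one.

\subsubsection{The construction}

Let $j\ge2$ and $a=1/\varphi_j$. By \eqref{eq:phi},
\begin{equation}\label{eq:split}
a^2+\varphi_{j-1}a=1 .
\end{equation}
Let $q$ be the largest prime with $a^2q^6\le n$, so that $q^3=(\varphi_j-o(1))\sqrt n$.
Fix $A\subseteq\F_q$ with $|A|=\lfloor a^2q\rfloor$, and fix
$B\subseteq\F_q\setminus\{0\}$ with $|B|=\lceil\gamma'q\rceil$, where $\gamma'>0$ is
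small in terms of $\gamma$ and $j$.

Take a $(j-1)$-stage scheme with accuracy $\gamma'$ on the set $A\times\F_q$, which
has at most $a^2q^2$ elements. We call it the \emph{old} scheme, and denote its sizes
by $\ell_i'$ and its hidden entries by $S_i'$. Its colors can be identified with
elements of $\F_q$. By \eqref{eq:split}, $|A|+\sum_i\ell_i'\le q$. So there are
pairwise disjoint sets $A_i\subseteq\F_q\setminus A$ with $|A_i|=\ell_i'$. For each
old entry $T$ of stage $i$, fix bijections $\pi_{T,c}:T\to A_i$, $c\in[\ell_i']$, no
two of which agree at any point. Cyclic shifts of one bijection will do.

For $x\in\F_q^3$ write $\bar x=(x_1,x_2)$, and define
\[
Q(x,z)=z_3-x_3+\det(\bar x,\bar z).
\]
An affine map $v:\F_q\to\F_q^3$, say $v(\sigma)=x+(\sigma-\sigma_0)y$, satisfies
\begin{equation}\label{eq:alpha}
Q(v(\sigma),v(\sigma'))=(\sigma'-\sigma)\,\alpha(v),
\qquad\text{where}\quad\alpha(v)=y_3+\det(\bar x,\bar y).
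\end{equation}
In particular $\alpha(v)$ does not depend on $\sigma_0$. The vertices of the new
scheme are the affine maps with $\alpha(v)\in A$. There are $q^5|A|\le n$ of them, and
the remaining vertices are not used.

\paragraph{The first stage.}
For $\sigma\in B$ and $z\in B\times\F_q^2$, list the set
\[
P(\sigma,z)=\{v\mid v(\sigma)=z\},\qquad\text{with color }(\sigma,z_2).
\]
It has $\ell_1=q^2|A|$ vertices.

\paragraph{The later stages.}
Choose $\sigma_0,b\in B$ and $t\in\F_q$ uniformly and independently of the old scheme.
From now on write each vertex as $v(\sigma)=x+(\sigma-\sigma_0)y$, and put
$p(v)=(\alpha(v),x_3)\in A\times\F_q$.

Stage $i+1$ has an entry $P(T,w,c)$ for each old entry $T$ of stage $i$, each
$w\in\F_q$ and each $c\in[\ell_i']$. Let $\chi$ be the color of $T$, and put
$u=(b,\chi+t,w)$. The entry has color $(\sigma_0,u_2)$ and consists of the vertices
$v$ such that:
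\begin{itemize}
\item[(i)] $p(v)\in T$;
\item[(ii)] $\det(\bar u,\bar x)=u_3-x_3$ and
$y_3+\det(\bar u,\bar y)=\pi_{T,c}(p(v))$;
\item[(iii)] $x_1\notin B$, and $\det(\bar u,\overline{v(\sigma)})\ne0$ for all
$\sigma\in B\setminus\{\sigma_0\}$.
\end{itemize}
Condition (ii) says precisely that
\begin{equation}\label{eq:partner}
Q(u,v(\sigma))=(\sigma-\sigma_0)\,\pi_{T,c}(p(v))\qquad\text{for all }\sigma .
\end{equation}
We show below that this entry has at least $\ell_{i+1}=(q-|B|)^2\ell_i'$ vertices. We
cut it down to exactly this size by a fixed rule.

\paragraph{The hidden entries.}
Let $\chi^*$ be the color of the old hidden entries. Choose $w^*\in\F_q$ and
$c_i^*\in[\ell_i']$ uniformly and independently, and put $u^*=(b,\chi^*+t,w^*)$. Hide
\[
S_1=P(\sigma_0,u^*)\qquad\text{and}\qquad S_{i+1}=P(S_i',w^*,c_i^*).
\]

\subsubsection{Analysis}

\paragraph{Sizes.}
Fix $P(T,w,c)$ and $p(v)=(\alpha,x_3)\in T$, and let $\pi=\pi_{T,c}(p(v))$. Since
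$u_1=b\ne0$, each of the $q-|B|$ choices of $x_1\notin B$ determines $x_2$ by (ii).
Note that $\bar x\ne\bar u$. The equations for $y$ in \eqref{eq:alpha} and (ii)
determine $y_3$ from $\bar y$ and require
\[
\det(\bar x-\bar u,\bar y)=\alpha-\pi\ne0 .
\]
So $\bar y$ ranges over a line with direction $\bar x-\bar u$.

Fix $\sigma\ne\sigma_0$ and consider
$\det(\bar u,\bar x+(\sigma-\sigma_0)\bar y)$ on this line. If
$\det(\bar u,\bar x)\ne0$, it is a non-constant affine function and has one zero.
Otherwise $\bar x-\bar u$ is a nonzero multiple of $\bar u$, so
$\det(\bar u,\bar y)\ne0$ and there is no zero. Hence at least $q-|B|$ choices of
$\bar y$ satisfy (iii), as claimed.

By \eqref{eq:split}, the sum $q^2|A|+(q-|B|)^2\sum_i\ell_i'$ is at most $q^3$ and at
least $(1-O(\gamma'))q^3$. This proves (1).

\paragraph{Colors.}
There are at most $q^2\le\sqrt n$ colors, and all hidden entries have color
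$(\sigma_0,u_2^*)$. First-stage entries with the same $\sigma$ are disjoint. A
first-stage entry with $\sigma=\sigma_0$ has $x_1\in B$, so it is disjoint from all
later entries. Two later entries of the same color come from old entries of the same
color. If the old entries are different, they are disjoint, and so are the new ones
by (i). If they are the same, then (ii) determines $w$ and $c$ from any vertex. This
proves (2), and also shows that the hidden entries are disjoint.

\paragraph{First-stage decoys.}
Consider a decoy $P(\sigma,z)$. If $\sigma=\sigma_0$, it misses $H$ by the previous
paragraph. Otherwise let $\omega=Q(u^*,z)/(\sigma-\sigma_0)$, and let $v$ lie in both
the decoy and $H$. If $v\in S_1$, then $\omega\in A$ by \eqref{eq:alpha}. If
$v\in S_{i+1}$, then $\omega\in A_i$ by \eqref{eq:partner}. So $\omega$ determines
which hidden entry contains $v$.

If $v\in S_1$, then $v$ is determined by its values at $\sigma_0$ and $\sigma$. If
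$v\in S_{i+1}$, then $\omega$ determines $p(v)=(\alpha(v),x_3)$ through the bijection
$\pi_{S_i',c_i^*}$. Now (ii) determines $\det(\bar u^*,\bar x)$, and \eqref{eq:alpha}
determines $\det(\bar x,\bar z)$. By (iii), $\bar u^*$ and $\bar z$ are linearly
independent. Thus $x=v(\sigma_0)$ is determined, and so is $v$.

\paragraph{Later decoys.}
Consider a decoy $P(T,w,c)$ with vector $u$. It misses $S_1$, and if it has the
hidden color, it misses all of $H$. Otherwise $u_2\ne u_2^*$ and $T$ is an old decoy.
Let $v$ lie in both the decoy and $H$. By (3) for the old scheme, there is only one
possible value of $p(v)$, and hence only one hidden entry that can contain $v$.

Condition (ii) for the two entries determines $\det(\bar u,\bar x)$ and
$\det(\bar u^*,\bar x)$. Since $\det(\bar u,\bar u^*)=b(u_2^*-u_2)\ne0$, it determines
$\bar x$. By (ii) and \eqref{eq:alpha}, we then know $y_3+\det(\zeta,\bar y)$ at the
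three points $\zeta=\bar u,\bar u^*,\bar x$. The first two are distinct and have first
coordinate $b$, while $x_1\ne b$. The three points are therefore not collinear, and
$y$ is determined. This proves (3).

\paragraph{Spread.}
The list $F_1$ is fixed, and its hidden position is uniform among
$|B|^2q^2=\Omega(n^{2/3})$ positions. The lists $F_1,\dots,F_{i+1}$ are determined by
$\sigma_0,b,t$ and the first $i$ old lists. Given these, each position of $F_{i+1}$ is
hidden with probability
\[
\frac{O(q^{-1-2\beta_{j-1}})}{q\,\ell_i'}=O(q^{-3-2\beta_{j-1}})
=O(n^{-1/2-\beta_{j-1}/3}).
\]
Since $\beta_j=\beta_{j-1}/3\le1/6$, this completes the proof of
Lem.~\ref{lem:design}.

\begin{proof}[Proof of Thm.~\ref{thm:lower-full}]
Let $\gamma$ be small in terms of $\delta$, and fix $j_0$ with
$\varphi_{j_0}\ge(1-\gamma)\sqrt{2j_0}$. If $k-1\le j_0/\gamma$, take $j=k-1$ and
$g=1$. Otherwise take $j=j_0$ and $g=\lfloor(k-1)/j\rfloor$. In both cases $j$ is
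bounded in terms of $\delta$, we have $jg+1\le k$, and
$\varphi_j\sqrt g\ge(1-O(\gamma))\varphi_{k-1}$.

Apply Lem.~\ref{lem:design} on $n'=\lfloor(n-1)/g\rfloor$ vertices, which is a large
number when $\lambda$ is small. Then
\[
g\ell/\kappa=\Omega\big(g(n')^{1+\beta_j}\big)=\Omega\big(n(n/k)^{\beta_j}\big),
\]
so Lem.~\ref{lem:hide} applies. By property (3), each of the edges in
Lem.~\ref{lem:hide}(b) contains at most one vertex of $H\times[g]$. The output
therefore uses at least
\[
(1-\gamma)g|H|-\epsilon n\ge(1-O(\gamma))\varphi_{k-1}\sqrt n-\epsilon n
\]
edges of unit cost. This proves (a). For (b), take $j=g=1$ and give $e^*$ the cost
$1/n$, so that $c(\Opt)\le1+1/n$.
\end{proof}

\subsection{Partial covers}\label{sec:partial}

We now prove Thm.~\ref{thm:lower-partial}, assuming without loss of generality that
$\delta<1$. Let $K$ be an integer that is large in terms of $\delta$, and let
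$\lambda$ be small in terms of $K$.

\subsubsection{The construction}

Put $j=K^4$, and for $i\in[j]$ let
\[
h_i=K^3+j+1-i\qquad\text{and}\qquad\theta_i=K^2/h_i\le1/K .
\]
Let $\Gamma=\prod_i[h_i]$ and $\Gamma_i=\{z\in\Gamma\mid z_i\le K^2\}$. The sets
$\Gamma_i$ are independent events of densities $\theta_i$.

Choose a prime $q$ with $(1-1/K)K^2/\epsilon\le q\le K^2/\epsilon$. Let $d$ be the
largest integer with $q^d|\Gamma|K<n$. Since $q\le\lambda K^2\sqrt n$, we have
$d\ge2$. Take $U=\F_q^d\times\Gamma\times[b]$ with $b$ maximal subject to $|U|<n$.
Then $|U|\ge(1-2/K)n$.

Fix $j$ disjoint families $\mathcal P_i$, each consisting of $\lfloor q^d/j\rfloor$
affine hyperplanes of $\F_q^d$. Choose $\Pi_i\in\mathcal P_i$ uniformly and
independently. The list $F_i$ consists of the sets
\[
\Big(\Pi\setminus\bigcup_{l<i}\Pi_l\Big)\times\Gamma_i\times[b],
\qquad\Pi\in\mathcal P_i,
\]
and its hidden entry is the one with $\Pi=\Pi_i$.

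\subsubsection{Analysis}

Distinct hyperplanes share at most a $1/q$ fraction of their points. So all entries
have size $\Omega(\epsilon n)$, the spread is $O(q^{-d})$, and
$\ell/\kappa=\Omega(nq^{d-1})$. As $q^{d+1}=\Omega(n)$ and $d\ge2$, this is
$\Omega(n^{4/3})$. Apply Lem.~\ref{lem:hide} with $g=1$ and $\gamma=\delta/(8K)$. The
resulting input has $|\Opt|\le j+1$.

Suppose for contradiction that the output has size
$C\le(1-\delta)(j+1)/\epsilon\le j/\epsilon$. Let $qx_i$ be the number of decoys of
stage $i$ whose edges it uses, so that $\sum_ix_i\le C/q\le2K^2$. We bound from below
the number of vertices of $H$ outside these decoys.

Fix $l$. Decoys of stages after $l$ miss $S_l$. For a point $a\in\Pi_l$ and $i\le l$,
let $n_i(a)$ be the number of used decoys of stage $i$ whose hyperplane contains $a$.
These hyperplanes differ from $\Pi_l$, so the average of $n_i(a)$ over $a\in\Pi_l$ is
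at most $x_i$. For all but an $(x_l+j/q)$-fraction of the points $a\in\Pi_l$, we have
$n_l(a)=0$ and $a$ lies on no earlier hidden hyperplane. For such a point, the used
decoys miss a fraction of $\{a\}\times\Gamma_l\times[b]$ that is at least
\[
\prod_{i<l}(1-\theta_i)^{n_i(a)}\ge
\exp\Big(-(1+1/K)\sum_{i<l}\theta_in_i(a)\Big).
\]
Put $Y_l=(1+1/K)\sum_{i<l}\theta_ix_i$. By convexity of the exponential, the used
decoys miss at least
\begin{equation}\label{eq:missed}
\frac{K^2|U|}{q}\sum_{l=1}^j\frac{e^{-Y_l}-x_l-j/q}{h_l}
\end{equation}
vertices of $H$.

Below, $o(1)$ refers to $K\to\infty$. The subtracted terms in the sum total at most
$2/K+jK/q=o(1)$, since $q$ is large in terms of $K$. As $\theta_i(j-i)\le K^2$, we have
\[
\frac1j\sum_lY_l\le(1+1/K)\frac{K^2C}{jq}\le1-\delta+o(1).
\]
Also, $\frac1j\sum_l\ln(j/h_l)=\int_0^1\ln(1/u)\,du+o(1)=1+o(1)$. The inequality
$e^u\ge1+u$ now gives
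\[
\sum_l\frac{e^{-Y_l}}{h_l}\ge\frac1j\sum_l\Big(1+\ln\frac j{h_l}-Y_l\Big)
\ge1+\delta-o(1).
\]
Since $K^2|U|/q\ge(1-2/K)\epsilon n$, the quantity \eqref{eq:missed} is at least
$(1+\delta/2)\epsilon n$ for large $K$.

On the other hand, $|H|\le2K\epsilon n$, so $\gamma|H|\le\delta\epsilon n/4$. The
singletons in the output cover at most
$j/\epsilon\le j\lambda^2\epsilon n<\delta\epsilon n/4$ vertices. By
Lem.~\ref{lem:hide}(b), the used decoys miss fewer than $(1+\delta/2)\epsilon n$
vertices of $H$. This contradiction proves Thm.~\ref{thm:lower-partial}.

\appendix

\section{Proving Lem.~\ref{lem:rounding}}\label{app:rounding}

We use the theorem of Pippenger and Spencer \cite{PS}, in the form for bounded edge
sizes given by Kahn \cite{KahnList} (see also \cite[Sec.~2.1]{KKKMO}).

\begin{theorem}\label{thm:ps}
For all $L$ and $\zeta>0$ there is $\eta_1>0$ with the following property. Suppose
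that in a multi-hypergraph every edge has at most $L$ vertices, every vertex lies in
at most $D$ edges, and any two distinct vertices lie together in at most $\eta_1D$
edges. Then its edges can be partitioned into at most $(1+\zeta)D$ matchings.
\end{theorem}

Let $L=\lceil4/\xi\rceil$ and $\zeta=1/L$. Shrinking the members of $\mathcal B$, we
may assume that they partition $R$. We call them blocks, and we cover $R$ in three
steps.

\paragraph{Large intersections.}
While some piece contains at least $L$ uncovered vertices of $R$, take it. This uses
at most $\zeta|R|$ pieces. Restrict all pieces and blocks to the uncovered vertices of
$R$. They now have fewer than $L$ vertices each, and the value of the mixed cover has
not increased.

\paragraph{Blocks.}
For a block $B$, put $\theta_B=\min\{1,\min_{v\in B}y(v)\}$, so that $B$ contributes
$1-\theta_B$ to the value. To \emph{buy} a block is to take a piece containing it. Buy
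every block with $\theta_B<\zeta$, and delete its vertices. \emph{Spare} each remaining
block independently with probability $\theta_B$, and buy it otherwise. The expected
number of blocks bought is at most $\sum_B(1-\theta_B)+\zeta|R|$.

For a piece $T$, define
\[
y_T'=y_T\prod_{B:\,B\cap T\ne\emptyset}\frac{\mathbf 1[B\text{ is spared}]}{\theta_B},
\]
where the product ranges over the remaining blocks. Then $\mathbb E\,y_T'=y_T$ and
$y_T'\le\zeta^{-L}y_T$.

Fix $v\in B$ and condition on $B$ being spared. The mean of $y'(v)$ is
$\mu=y(v)/\theta_B\ge\max\{1,y(v)\}$. For pieces $T,T'\ni v$, possibly equal, the
variables $y_T'$ and $y_{T'}'$ have zero covariance unless $T$ and $T'$ meet a common
block other than $B$. For a fixed $T$, such pieces $T'$ have total $y$-weight at most
$L^2\eta_0$. Thus the variance of $y'(v)$ is at most $\zeta^{-2L}L^2\eta_0\,y(v)$. By
Chebyshev's inequality,
\[
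\Prob\big(y'(v)<1-\zeta\big)\le\zeta^{-2L-2}L^2\eta_0\le\zeta
\]
for small $\eta_0$. For each vertex $v$ of a spared block with $y'(v)<1-\zeta$, take
one piece containing it. This uses at most $\zeta|R|$ pieces in expectation.

\paragraph{The fractional part.}
Let $R'$ be the set of the other vertices of spared blocks. Choose a positive integer
$D$ such that all the numbers $Dy_T'/(1-\zeta)$ are integers, and take that many
copies of $T\cap R'$ for each $T$. Every vertex of $R'$ has degree at least $D$. Delete
vertices from copies until all degrees equal $D$, and discard empty copies. Any two
vertices lie together in at most $2\zeta^{-L}\eta_0D$ copies.

For small $\eta_0$, Thm.~\ref{thm:ps} partitions the copies into at most $(1+\zeta)D$
matchings. If $R'\ne\emptyset$, there are at least $D$ of them. A uniformly random one
of these matchings has expected size at most $|y'|/(1-\zeta)$, and it misses each
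vertex of $R'$ with probability at most $\zeta$. Take the corresponding pieces, and one
more piece for each missed vertex.

Altogether, the expected number of pieces is at most
\[
\frac{|y|}{1-\zeta}+\sum_B(1-\theta_B)+4\zeta|R|
\le(1+\xi)\val_1(y,\mathcal B)+\xi|R| ,
\]
and some outcome is no worse than the expectation. \qed

\begin{thebibliography}{99}

\bibitem{AKL}
S.~Assadi, S.~Khanna, and Y.~Li.
Tight bounds for single-pass streaming complexity of the set cover problem.
In \emph{STOC}, 2016. arXiv:1603.05715.

\bibitem{AS}
S.~Assadi and J.~Sundaresan.
Settling the pass complexity of streaming set cover.
In \emph{STOC}, 2026. arXiv:2610.01007.

\bibitem{BMKK}
A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi, and A.~Krause.
Streaming submodular maximization: massive data summarization on the fly.
In \emph{KDD}, 2014.

\bibitem{BJKS}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
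An information statistics approach to data stream and communication complexity.
\emph{J. Comput. Syst. Sci.}, 68(4):702--732, 2004.

\bibitem{CW}
A.~Chakrabarti and A.~Wirth.
Incidence geometries and the pass complexity of semi-streaming set cover.
In \emph{SODA}, 2016. arXiv:1507.04645.

\bibitem{ER}
Y.~Emek and A.~Ros\'en.
Semi-streaming set cover.
In \emph{ICALP}, 2014. Full version: arXiv:1404.6763.

\bibitem{FKMSZ}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model.
\emph{Theor. Comput. Sci.}, 348:207--216, 2005.

\bibitem{FNSZ}
M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen.
The one-way communication complexity of submodular maximization with applications to
streaming and robustness.
In \emph{STOC}, 2020. arXiv:2003.13459.

\bibitem{KahnList}
J.~Kahn.
Asymptotically good list-colorings.
\emph{J. Combin. Theory Ser. A}, 73:1--59, 1996.

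\bibitem{KahnLP}
J.~Kahn.
A linear programming perspective on the Frankl--R\"odl--Pippenger theorem.
\emph{Random Struct. Algorithms}, 8:149--157, 1996.

\bibitem{KK}
J.~Kahn and P.~M. Kayll.
Fractional v.\ integral covers in hypergraphs of bounded edge size.
\emph{J. Combin. Theory Ser. A}, 78:199--235, 1997.

\bibitem{KKKMO}
D.~Y. Kang, T.~Kelly, D.~K\"uhn, A.~Methuku, and D.~Osthus.
Graph and hypergraph colouring via nibble methods: a survey.
arXiv:2106.13733, 2021.

\bibitem{NBEBHC}
A.~Norouzi-Fard, A.~Bazzi, M.~El~Halabi, I.~Bogunovic, Y.-P. Hsieh, and V.~Cevher.
An efficient streaming algorithm for the submodular cover problem.
In \emph{NIPS}, 2016. arXiv:1611.08574.

\bibitem{PS}
N.~Pippenger and J.~Spencer.
Asymptotic behavior of the chromatic index for hypergraphs.
\emph{J. Combin. Theory Ser. A}, 51:24--42, 1989.

\bibitem{SG}
B.~Saha and L.~Getoor.
On maximum coverage in the streaming model \& application to multi-topic blog-watch.
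In \emph{SDM}, pages 697--708, 2009.

\end{thebibliography}

\end{document}
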